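\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\calE}{\mathcal E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ud}{\,\mathrm d}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\title{A Short Proof of Spin Symmetry Breaking due to Dirac Exchange\\ for the Hydrogen Molecule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the hydrogen molecule in spin density functional theory with Dirac exchange of strength $\alpha$. Holst, Hu, Lu, Marzuola, Song and Weare showed that the two spin orbitals of the ground state coincide for small $\alpha$ and concentrate at different nuclei as $\alpha\to\infty$. We give short proofs of both results. For small $\alpha$, the energy is strictly convex in a chart containing all low energy states, so no bifurcation analysis is needed. For large $\alpha$, it suffices to take weak limits at the two nuclei, so no stability estimate for solitons is needed. A separate elementary comparison shows that the symmetry is broken whenever $\alpha$ times the bond length exceeds a universal constant.
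\end{abstract}

\section{Introduction}

This paper concerns the ground states of $\mathrm H_2$ in Kohn--Sham spin density functional theory with Dirac exchange and no correlation (the XLDA model). When the exchange is weak, both electrons occupy one delocalized orbital. When it is strong, they settle on different atoms and the state is antiferromagnetic. This is the result of Holst, Hu, Lu, Marzuola, Song and Weare \cite{H}, and our purpose is to simplify its proof.

Spin symmetry breaking in $\mathrm H_2$ goes back to Coulson and Fischer \cite{CF}. The closest mathematical work besides \cite{H} treats the Thomas--Fermi--Dirac--von Weizs\"acker model. There Le Bris \cite{LB} proved uniqueness for weak exchange, and Ricaud \cite{Ric} proved, for crystals, uniqueness for weak exchange and concentration at a nucleus for strong exchange. The dissociation limit of the spin restricted Kohn--Sham model is studied in \cite{BG}.

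Place the nuclei at $\pm Re_1\in\RR^3$, and write
\[
V_R(x)=-\frac1{|x-Re_1|}-\frac1{|x+Re_1|},\qquad
D(f,g)=\iint\frac{f(x)g(y)}{|x-y|}\ud x\ud y,\qquad D(f)=D(f,f).
\]
For $\alpha\ge0$, the energy of orbitals $\psi_\pm\in H^1(\RR^3;\mathbb C)$ with density $\rho=|\psi_+|^2+|\psi_-|^2$ is
\begin{equation}\label{eq:E}
\calE_\alpha(\psi_+,\psi_-)=\sum_\pm\int\Bigl(\frac12|\nabla\psi_\pm|^2-\alpha|\psi_\pm|^{8/3}\Bigr)+\int V_R\,\rho+\frac12D(\rho).
\end{equation}
The restricted and unrestricted problems are
\begin{align}
&\inf\{\calE_\alpha(\psi,\psi):\|\psi\|_2=1\},\label{eq:R}\\
&\inf\{\calE_\alpha(\psi_+,\psi_-):\|\psi_+\|_2=\|\psi_-\|_2=1\}.\label{eq:U}
\end{align}
The energy is invariant under a constant phase in each orbital, under the exchange $\psi_+\leftrightarrow\psi_-$, and under the reflection $\sigma:x_1\mapsto-x_1$. It does not increase when the orbitals are replaced by their moduli. We prove Theorems 1 and 2 of \cite{H} in the following form.

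\begin{theorem}\label{thm1}
Fix $R>0$.
\begin{enumerate}
\item[(i)] For all sufficiently small $\alpha\ge0$, problems \eqref{eq:R} and \eqref{eq:U} have minimizers $\psi_R$ and $(\psi_+,\psi_-)$, unique up to phases. With suitable phases, $\psi_+=\psi_-=\psi_R=\psi_R\circ\sigma\ge0$.
\item[(ii)] For all sufficiently large $\alpha$, every minimizer of \eqref{eq:U} has $|\psi_+|\ne|\psi_-|$.
\end{enumerate}
\end{theorem}

The limiting profile for large $\alpha$ is defined by the following classical fact \cite{CL,Kw}. There is exactly one positive radial $\phi\in H^1(\RR^3)$ that satisfies, for some $E>0$,
\[
-\tfrac12\Delta\phi-\tfrac43\phi^{5/3}+E\phi=0,\qquad\|\phi\|_2=1.
\]
The functional
\[
F(u)=\frac12\int|\nabla u|^2-\int|u|^{8/3}
\]
has a negative minimum $m$ on $\{\|u\|_2=1\}$, attained exactly at the functions $e^{i\theta}\phi(\cdot-y)$.

\begin{theorem}\label{thm2}
Fix $R>0$, and let $(\psi_+,\psi_-)$ be minimizers of \eqref{eq:U} with $\alpha\to\infty$. Up to phases and the exchange of the two orbitals,
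\begin{equation}\label{eq:conv}
\alpha^{-3/2}\psi_\pm(\alpha^{-1}x\pm Re_1)\longrightarrow\phi\quad\text{in }H^1(\RR^3).
\end{equation}
\end{theorem}

The display in \cite[Theorem 2]{H} has the translation inside the dilation; \eqref{eq:conv} is the rescaling about the nuclei that is meant there. Existence of minimizers for general $\alpha$ is a separate statement in \cite{H}, and we do not use it (see Remark~\ref{rem:low}).

For small $\alpha$, the proof in \cite{H} computes the kernel of the linearized Euler--Lagrange system, performs a Lyapunov--Schmidt reduction, and restores the mass constraint using strict convexity of the energy in the mass. We instead solve the constraint explicitly and observe that the resulting functional is strictly convex. For large $\alpha$ we keep the expansion of the energy in orders $\alpha^2$ and $\alpha$ used in \cite{H,Ric}. In \cite{H} one then fits a translated soliton to each orbital, bounds the remainder by Weinstein's stability estimate \cite{W}, and estimates the effect of that remainder on the Coulomb terms. We replace these steps by taking weak limits at the nuclei, which identifies the profile and its position at once.

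Sections~\ref{sec:small} and~\ref{sec:large} contain the complete proofs of the two theorems. Section~\ref{sec:disc}, which is not needed for them, gives a second proof of Theorem~\ref{thm1}(ii) that does not involve $\phi$ and also covers large $R$.

We use some standard facts, for which see \cite{LL}. Set $U_u=|u|^2*|x|^{-1}$. The Hardy and Sobolev inequalities give
\begin{equation}\label{eq:HS}
U_u(y)\le\Bigl\|\frac{u}{|\cdot-y|}\Bigr\|_2\|u\|_2\le2\|\nabla u\|_2\|u\|_2,\qquad
\int|u|^{8/3}\le C\|\nabla u\|_2\|u\|_2^{5/3}.
\end{equation}
Regard $H^1$ as a real Hilbert space. By Hardy's inequality the Coulomb terms in \eqref{eq:E} come from bounded multilinear forms, so they are smooth. The exchange term is $C^2$ because $8/3>2$. By Rellich's theorem, $u\mapsto U_u(y)$ is weakly continuous on $H^1$. Finally, $D$ is positive definite, and the mean of $|x-y|^{-1}$ over the sphere $|x|=r$ is $1/\max(r,|y|)$ (Newton's theorem).

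\section{Uniqueness and symmetry for small $\alpha$}\label{sec:small}

\subsection{The Hartree problem at $\alpha=0$}

All we need from the case $\alpha=0$ is a spectral gap. The lemma below is classical \cite{BBL,Lieb,Lions87}, and we include a proof along the lines of those works.

\begin{lem}\label{lem:gap}
There are $\phi_0\in H^1$ with $\phi_0\ge0$ and $\|\phi_0\|_2=1$, and constants $E_0,c>0$, such that $h=-\frac12\Delta+V_R+2U_{\phi_0}+E_0$ satisfies
\[
h\phi_0=0,\qquad\langle f,hf\rangle\ge c\|f\|_{H^1}^2\quad\text{whenever }\langle\phi_0,f\rangle_{L^2}=0 .
\]
\end{lem}

\begin{proof}
Minimize $\calE_0(u,u)=\|\nabla u\|_2^2+2\int V_R|u|^2+2D(|u|^2)$ over $\|u\|_2\le1$. The functional is coercive by \eqref{eq:HS} and weakly lower semicontinuous. It is negative at a small multiple of a widely spread function. So there is a minimizer $\phi_0\ge0$, not identically zero. It solves $h\phi_0=0$ with a multiplier $E_0\ge0$, and $E_0=0$ if $\|\phi_0\|_2<1$. Away from the nuclei $\phi_0$ is $C^2$ and positive, by elliptic regularity and the maximum principle.

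Suppose that $E_0=0$, and put $W=V_R+2U_{\phi_0}$. Then $\Delta\log\phi_0+|\nabla\log\phi_0|^2=2W$. For $r>R$, the mean of $W$ over $|x|=r$ is at most $0$ by Newton's theorem. Hence the mean $\ell(r)$ of $\log\phi_0$ over this sphere satisfies
\[
\ell''+\frac2r\ell'+(\ell')^2\le0,\qquad\text{that is,}\qquad(re^{\ell})''\le0 .
\]
A positive concave function on $(R,\infty)$ is nondecreasing. By Jensen's inequality, $\|\phi_0\|_2^2\ge4\pi\int_R^\infty(re^\ell)^2\ud r=\infty$, which is absurd. Thus $E_0>0$ and $\|\phi_0\|_2=1$.

By Weyl's theorem the essential spectrum of $h$ is $[E_0,\infty)$. An eigenvalue with a nonnegative eigenfunction is the lowest one and is simple \cite[Sections XIII.4 and XIII.12]{RS}. So $\langle f,hf\rangle\ge\gamma\|f\|_2^2$ for $f\perp\phi_0$, with some $\gamma>0$. By \eqref{eq:HS} we also have $\langle f,hf\rangle\ge\frac14\|\nabla f\|_2^2-16\|f\|_2^2$. A convex combination of the two bounds gives the claim.
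\end{proof}

\subsection{Convexity of the energy for small $\alpha$}

\begin{proof}[Proof of Theorem~\ref{thm1}(i)]
Fix the phases by requiring $\langle\phi_0,\psi_\pm\rangle\ge0$. The normalized pairs with this property are parametrized bijectively by
\[
\psi_\pm=\sqrt{1-\|f_\pm\|_2^2}\;\phi_0+f_\pm,\qquad f_\pm\in H^1,\quad f_\pm\perp\phi_0,\quad\|f_\pm\|_2\le1 .
\]
Write $\|f\|$ for the $H^1\times H^1$ norm of $f=(f_+,f_-)$, and let $\rho_0=2\phi_0^2$. We complete the square in the Coulomb energy, as is usual for Hartree type problems (compare \cite{CCM}):
\[
\tfrac12D(\rho)=\tfrac12D(\rho-\rho_0)+\int2U_{\phi_0}\,\rho-\tfrac12D(\rho_0).
\]
Since $h\phi_0=0$, we have $\langle\psi_\pm,h\psi_\pm\rangle=\langle f_\pm,hf_\pm\rangle$. Therefore $\calE_\alpha(\psi_+,\psi_-)+2E_0+\frac12D(\rho_0)$ is equal to
\begin{equation}\label{eq:J}
J_\alpha(f)=\underbrace{\sum_\pm\langle f_\pm,hf_\pm\rangle}_{Q(f)}
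+\underbrace{\frac12D(\rho-\rho_0)}_{N(f)}
-\alpha\underbrace{\sum_\pm\int|\psi_\pm|^{8/3}}_{X(f)} .
\end{equation}
Here $Q$ is a quadratic form with $Q(f)\ge c\|f\|^2$, while $N\ge0=N(0)$, and $0\le X(f)\le C(1+\|f\|)$ by \eqref{eq:HS}.

Both $N$ and $X$ are $C^2$ for $\|f\|<1$, and $N''(0)\ge0$ because $N$ is minimal at $0$. So there is a closed ball $B=\{\|f\|\le\delta\}$, with $0<\delta<1$ independent of $\alpha$, on which $N''\ge-c$ and $X''\le C'$ as quadratic forms. For all small $\alpha$ we then have
\begin{align*}
J_\alpha''&\ge2c-c-\alpha C'>0&&\text{on }B,\\
J_\alpha(f)&\ge c\|f\|^2-C\alpha(1+\|f\|)>0\ge J_\alpha(0)&&\text{outside }B.
\end{align*}
By the first line, $J_\alpha$ is strictly convex on $B$ and so has exactly one minimizer there. By the second, this is its only global minimizer.

Exchanging the orbitals preserves both the energy and our choice of phases, so uniqueness gives $\psi_+=\psi_-=:\psi$. In the same way, taking moduli gives $\psi\ge0$, and reflecting then gives $\psi\circ\sigma=\psi$. The infima \eqref{eq:R} and \eqref{eq:U} are therefore equal, and the minimizers of \eqref{eq:R} are exactly the functions $e^{i\theta}\psi$.
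\end{proof}

\section{Concentration and symmetry breaking for large $\alpha$}\label{sec:large}

\subsection{The rescaled energy}

Put $u_\pm(x)=\alpha^{-3/2}\psi_\pm(x/\alpha)$ and $a=\alpha Re_1$, so that the nuclei are now at $\pm a$. Then
\[
\calE_\alpha(\psi_+,\psi_-)=\alpha^2\sum_\pm F(u_\pm)+\alpha\Bigl[\sum_\pm G_a(u_\pm)+D(|u_+|^2,|u_-|^2)\Bigr],
\]
where
\[
G_a(u)=\tfrac12D(|u|^2)-U_u(a)-U_u(-a).
\]
By Newton's theorem, $U_\phi(y)=\int\phi(x)^2/\max(|x|,|y|)\ud x$. Hence $U_\phi(y)\le1/|y|$, and $U_\phi$ attains its maximum only at $0$. In particular $D(\phi^2)=\int U_\phi\,\phi^2\le U_\phi(0)$, so
\[
g:=\tfrac12D(\phi^2)-U_\phi(0)<0 .
\]
For the trial pair $u_\pm=\phi(\cdot\mp a)$ we have $G_a(u_\pm)=g-U_\phi(2a)$. Its mutual repulsion is at most $U_\phi(2a)$, because $U_\phi(y)\le1/|y|$. Its energy is thus less than $2m\alpha^2+2g\alpha$, and every minimizer satisfies
\begin{equation}\label{eq:key}
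\alpha\sum_\pm\bigl(F(u_\pm)-m\bigr)+\sum_\pm G_a(u_\pm)+D(|u_+|^2,|u_-|^2)\le2g .
\end{equation}
By \eqref{eq:HS}, normalized functions obey $F(u)\ge\frac12\|\nabla u\|_2^2-C\|\nabla u\|_2$ and $G_a(u)\ge-4\|\nabla u\|_2$. So \eqref{eq:key} shows that $u_\pm$ stay bounded in $H^1$, and that $F(u_\pm)\to m$ as $\alpha\to\infty$.

The next lemma is the familiar fact that a minimizing sequence for $F$ cannot split \cite{BL,Lions84}.

\begin{lem}\label{lem:split}
Suppose that $\|v_n\|_2=1$, $F(v_n)\to m$, and $v_n\rightharpoonup v\ne0$ in $H^1$. Then $v_n\to v$ in $H^1$, and $v=e^{i\theta}\phi(\cdot-y)$ for some $\theta$ and $y$.
\end{lem}

\begin{proof}
The scaling $u\mapsto\lambda u(\lambda^{1/3}\cdot)$ multiplies $\|u\|_2^2$ by $\lambda$ and $F(u)$ by $\lambda^{5/3}$. Hence $F(u)\ge m\|u\|_2^{10/3}$ for all $u\in H^1$. Now let $\lambda=\|v\|_2^2\in(0,1]$, so that $\|v_n-v\|_2^2\to1-\lambda$. Along a subsequence $v_n\to v$ almost everywhere. The Brezis--Lieb lemma \cite{BL} then says that $\int|v_n|^{8/3}=\int|v|^{8/3}+\int|v_n-v|^{8/3}+o(1)$, and the kinetic energy splits in the same way by weak convergence. Thus
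\[
m=F(v)+\lim F(v_n-v)\ge m\bigl(\lambda^{5/3}+(1-\lambda)^{5/3}\bigr).
\]
As $m<0$, this forces $\lambda=1$. So $v_n\to v$ in $L^2$, and in $L^{8/3}$ by \eqref{eq:HS}. It follows that $m\le F(v)\le\lim F(v_n)=m$. Therefore $v$ is a minimizer and $\|\nabla v_n\|_2\to\|\nabla v\|_2$.
\end{proof}

\subsection{Weak limits at the nuclei}

\begin{proof}[Proof of Theorem~\ref{thm2} and Theorem~\ref{thm1}(ii)]
Take any sequence $\alpha\to\infty$ and corresponding pairs satisfying \eqref{eq:key}. Pass to a subsequence along which, for both $u=u_+$ and $u=u_-$, the numbers $G_a(u)$ converge and the translates $u(\cdot+a)$ and $u(\cdot-a)$ converge weakly in $H^1$. For each orbital $u$ there are two cases.
\begin{enumerate}
\item Both weak limits vanish. Then $U_u(\pm a)\to0$, so $\lim G_a(u)\ge0>g$.
\item The weak limit of $u(\cdot+sa)$ is nonzero for some sign $s$. By Lemma~\ref{lem:split}, $u(\cdot+sa)\to e^{i\theta}\phi(\cdot-y)$ strongly in $H^1$. Since $|a|\to\infty$, it follows that $u(\cdot-sa)\rightharpoonup0$. Hence
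\[
\lim G_a(u)=\tfrac12D(\phi^2)-U_\phi(y)\ge g,
\]
with equality only if $y=0$.
\end{enumerate}
So $\lim G_a(u_\pm)\ge g$, while the other terms on the left of \eqref{eq:key} are nonnegative. We conclude that $\lim G_a(u_\pm)=g$ and $D(|u_+|^2,|u_-|^2)\to0$. The first fact puts both orbitals in case 2 with $y=0$. The second shows that their signs $s$ are opposite, since equal signs would give $D(|u_+|^2,|u_-|^2)\to D(\phi^2)>0$.

Up to phases and exchange, we have shown that $u_\pm(\cdot\pm a)\to\phi$ along the subsequence, and this is \eqref{eq:conv}. The original sequence was arbitrary. So the $H^1$ distance in \eqref{eq:conv}, minimized over phases and exchange, tends to $0$ as $\alpha\to\infty$, uniformly over all pairs satisfying \eqref{eq:key}. This proves Theorem~\ref{thm2}. It also gives $\int|\psi_+||\psi_-|=\int|u_+||u_-|\to0$, which proves Theorem~\ref{thm1}(ii).
\end{proof}

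\begin{rem}\label{rem:low}
Minimality was used only through \eqref{eq:key}. The conclusions therefore hold for all normalized pairs of energy at most $2m\alpha^2+2g\alpha$, a level that lies strictly above the infimum \eqref{eq:U}. In particular, for large $\alpha$ the restricted infimum is strictly greater than the unrestricted one.
\end{rem}

\section{Discussion: dependence on the bond length}\label{sec:disc}

It is conjectured in \cite{H}, with numerical support, that the symmetry also breaks for fixed $\alpha>0$ and large $R$. The following proposition contains both this statement and Theorem~\ref{thm1}(ii). Its proof uses neither compactness nor the limit problem. The second step is a local form of the orbital mixing of Coulson and Fischer \cite{CF}.

\begin{prop}\label{prop:aR}
There is a universal constant $C_0$ such that, if $\alpha R\ge C_0$, no minimizer of \eqref{eq:U} has $|\psi_+|=|\psi_-|$.
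\end{prop}

\begin{proof}
Let $\alpha R\ge1$, and suppose that $(\psi,\psi)$ minimizes \eqref{eq:U}, with $\psi\ge0$. Put $b=Re_1$, $K=\|\nabla\psi\|_2$, $A=U_\psi(b)$ and $M=1+\alpha+K$. Below, $C$ denotes universal constants.

\emph{Reflect one orbital.} Passing to $(\psi,\psi\circ\sigma)$ changes only the mutual repulsion, which drops by $\frac12D(\psi^2-\psi^2\circ\sigma)$. Hence $\psi=\psi\circ\sigma$, and $U_\psi(-b)=A$.

\emph{Separate the spins at fixed density.} Let $\vartheta(x_1)$ increase linearly from $0$ to $\pi/2$ on $[-R/2,R/2]$ and be constant on either side. The pair $(\sqrt2\,\psi\sin\vartheta,\sqrt2\,\psi\cos\vartheta)$ has density $2\psi^2$. It is normalized, because $\sigma$ exchanges its two components. Its kinetic energy exceeds that of $(\psi,\psi)$ by $\int\psi^2|\vartheta'|^2\le\pi^2/(4R^2)$. The sum of the $8/3$ powers of its components is at least $2\psi^{8/3}$ everywhere, by convexity, and equals $2^{4/3}\psi^{8/3}$ for $|x_1|>R/2$. Minimality gives
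\[
(2^{4/3}-2)\,\alpha\int_{|x_1|>R/2}\psi^{8/3}\le\frac{\pi^2}{4R^2}.
\]
On the ball $B$ of radius $R/2$ about $b$, H\"older's inequality now yields $\|\psi\|_{L^2(B)}\le C(\alpha R)^{-3/8}$. By Hardy's inequality,
\begin{equation}\label{eq:A}
A\le\frac2R+2K\|\psi\|_{L^2(B)}\le\varepsilon M,\qquad\varepsilon:=C(\alpha R)^{-3/8}.
\end{equation}

\emph{Translate both orbitals.} Replacing $\psi$ by $\psi(\cdot+y-b)$ changes only the nuclear attraction, from $-4A$ to at most $-2U_\psi(y)$. Hence $U_\psi\le2A$ everywhere, and $D(\psi^2)\le2A$. As in \cite{Lions87}, $4\pi\int\psi^3=\int\nabla\psi\cdot\nabla U_\psi\le K(4\pi D(\psi^2))^{1/2}$. By H\"older's inequality,
\begin{equation}\label{eq:X}
\int\psi^{8/3}\le\Bigl(\int\psi^3\Bigr)^{2/3}\le(K^2A)^{1/3}.
\end{equation}

\emph{Compare with a hydrogen orbital.} The normalized function $v=(t^3/\pi)^{1/2}e^{-t|x-b|}$ has
\[
\|\nabla v\|_2=t,\qquad U_v(b)=t,\qquad D(v^2)=\tfrac58t,\qquad\int v^{8/3}=\tfrac{27}{64}\pi^{-1/3}t\ge\tfrac14t .
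\]
Thus $\calE_\alpha(v,v)\le t^2-\frac12(1+\alpha)t$, which equals $-(1+\alpha)^2/16$ at $t=(1+\alpha)/4$. On the other hand, $\calE_\alpha(\psi,\psi)\ge K^2-4A-2\alpha\int\psi^{8/3}$. Using \eqref{eq:A}, \eqref{eq:X} and $M\ge1$, we obtain
\[
\frac{M^2}{17}\le K^2+\frac{(1+\alpha)^2}{16}\le4A+2\alpha(K^2A)^{1/3}\le(4\varepsilon+2\varepsilon^{1/3})M^2 .
\]
So $\varepsilon$ is bounded below, and $\alpha R$ is bounded above, by universal constants.
\end{proof}

These arguments do not show that a single curve in the $(\alpha,R)$ plane separates the symmetric and the broken phases, as the computations in \cite{H} suggest.

\end{document}
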